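\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd}
\title{Poisson deformations of affine symplectic varieties without $\mathbf{C}^*$-actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\C{\mathbf{C}}
\def\Q{\mathbf{Q}}
\def\cO{\mathcal{O}}
\def\h{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\ft{\mathfrak{t}}
\def\m{\mathfrak{m}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\cV{\mathcal{V}}
\def\cC{\mathcal{C}}
\def\cS{\mathcal{S}}
\def\cM{\mathcal{M}}
\def\fX{\mathfrak{X}}
\def\fY{\mathfrak{Y}}
\def\PD{\mathrm{PD}}

\begin{document}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

Throughout, $(Y,\omega)$ is a complex affine symplectic variety of dimension $2n$, and $\pi:X\to Y$ is a $\Q$-factorial terminalization, for example a projective crepant resolution. Namikawa [Na 2] showed that the Poisson deformation functors $\PD_X$ and $\PD_Y$ are unobstructed, and that $\pi$ induces a finite map $\pi_*$ between them. When $Y$ is conical, he algebraized the universal formal deformations to a diagram
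\begin{equation}
\begin{CD}
\cX @>>> \cY\\
@VVV @VVV\\
\mathbf{A}^d @>{f}>> \mathbf{A}^d .
\end{CD}
\end{equation}
The main theorem of [Na 3] says that, for $Y$ conical and $X$ smooth, $f$ is a Galois covering. Its group $W$ is a product of Weyl groups attached to the codimension 2 singularities of $Y$. The projective counterpart is due to Markman [Ma] (see also [L-M-P]). The theorem has since been extended to singular $X$ (cf.\ [Lo]) and to crepant partial resolutions [SM], again for conical $Y$.

The $\C^*$-action plays little part in identifying the Galois group. Its role is to produce the diagram (1). The singularities of $Y$ are usually not isolated, so Elkik's algebraization theorem [El 1] does not apply, and general constructions such as the twistor deformations of [Ka 2] give families only over complete local rings. Following work of Namikawa and Odaka [N-O], Xu and Zhuang [X-Z] have recently proved that every germ of $Y$ is conical. This provides a diagram (1) near each point of $Y$, but no global family.

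Our main result, Theorem (1.1), removes the $\C^*$-action. For {\em every} affine symplectic variety we construct a diagram (1) of algebraic varieties in which $f$ is the quotient map by $W$. Near the central fibres the two families carry holomorphic Poisson brackets which make them universal. The brackets are algebraic as well if $H^2(Y,\C)=0$, which includes the conical case, or if $Y_{reg}$ has no non-zero logarithmic 2-form. This is proved in \S 1.

One would like the brackets to be algebraic in all cases. In \S 2 we show that this is false. Mixed Hodge theory gives an explicit obstruction. As soon as $\dim Y\geq 4$ and $W\neq 1$, it is non-zero on some affine open subset of $Y$ (Theorem (2.4)). For the symmetric products of a surface whose symplectic form is not logarithmic, the two sections together give a necessary and sufficient condition (Theorem (2.5)). In particular, in each even dimension $\geq 4$ there is an affine symplectic variety with a projective crepant resolution but with no algebraic Poisson smoothing. For conical varieties these two properties are equivalent ([Na 2], Corollary (5.6)). We do not obtain an exact criterion for the algebraicity of the bracket on an arbitrary $Y$.
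\vspace{0.2cm}

{\bf Terminologies}. (i) Symplectic varieties are as in [Na 2], (1.1). They have rational Gorenstein singularities. An affine one is {\em conical} if its coordinate ring is positively graded and $\omega$ is homogeneous of positive weight. A {\em $\Q$-factorial terminalization} is a projective crepant birational morphism from a $\Q$-factorial terminal variety. It exists by [BCHM].

(ii) An {\em algebraic Poisson deformation} of $Y$ is a flat quasi-projective morphism to a pointed variety, with an algebraic relative Poisson bracket and an identification of the central fibre with $Y$. A {\em holomorphic} one is defined in the same way with a flat map of complex spaces. It is a {\em smoothing} if its general fibre is smooth. As in [Na 3], it is {\em universal} at the base point if each Poisson deformation of $Y$ over a local Artinian base is its pull-back by a unique map (after analytification, in the holomorphic case). A small neighbourhood of the base point is then the Kuranishi space $\mathrm{PDef}(Y)$. The same terms are used for $X$.

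(iii) On a deformation of a complex manifold $M$ over an Artinian ring $A$, the relative de Rham complex resolves the constant sheaf $A$. A closed relative 2-form thus has a class in $H^2(M,\C)\otimes A$, which we call its {\em period}.

(iv) A regular 2-form on a smooth variety $M$ is {\em logarithmic} if it has logarithmic poles on a normal crossing compactification $\bar M$. By [De], such forms are closed and map isomorphically onto $F^2H^2(M,\C)$. The weights of $H^2(M)$ are $\geq 2$, and the part of weight 2 is a quotient of the polarizable Hodge structure $H^2(\bar M)$. The Lefschetz $(1,1)$-theorem therefore gives:

(H) {\em A mixed Hodge substructure or quotient of $H^2(M,\Q)$ with $F^2=0$ is spanned by classes of divisors.}
\vspace{0.2cm}

\begin{center}
{\bf 1. The Galois covering and its algebraic model}
\end{center}

Let $U\subset Y$ be the open set where $Y$ is smooth or is analytically the product of an ADE surface singularity and a manifold. Its complement has codimension $\geq 4$ [Ka 1], and $\tilde U:=\pi^{-1}(U)$ is its minimal resolution. Put $V:=X_{reg}$. Then $X-V$ has codimension $\geq 4$ and $X-\tilde U$ has codimension $\geq 2$ ([Na 2], \S 5). Since $X$ is Cohen-Macaulay and $Y$ has rational singularities, $H^1(V,\cO_V)=0$ both algebraically and analytically. We put
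$$\h:=H^2(V,\C)=H^2(\tilde U,\C),\qquad d:=\dim\h,\qquad o:=[\pi^*\omega]\in\h .$$

Let $\mathcal B$ be the set of connected components of $\mathrm{Sing}(U)$. For $B\in\mathcal B$, let $S_B$ be the transversal ADE singularity and $\tilde S_B$ its minimal resolution. Its Weyl group $\tilde W_B$ acts on $\ft_B:=H^2(\tilde S_B,\C)$. Choose an automorphism $\tau$ of the Dynkin diagram which has the same orbits as the monodromy along $B$. Put $\h_B:=\ft_B^{\tau}$, and let $W_B$ be the centralizer of $\tau$ in $\tilde W_B$. It acts on $\h_B$ as the Weyl group of the folded diagram.

As $U$ is a rational homology manifold, $H^2(U,\C)=H^2(Y_{reg},\C)$. By the Leray sequence for $\tilde U\to U$ (cf.\ [Na 3], \S 1), the restriction maps give an isomorphism
\begin{equation}
\h\cong H^2(Y_{reg},\C)\oplus\bigoplus_{B\in\mathcal B}\h_B ,
\end{equation}
under which $\h_B$ corresponds to the span of the exceptional divisors over $B$. So $W:=\prod W_B$ acts on $\h$ as a reflection group fixing $o$, and $T:=\h/W$ is an affine space. Let $f:\h\to T$ be the quotient map.

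Finally, let $\fa\subset\h$ be the subspace spanned by the classes of algebraic divisors on $X$ and by the classes pulled back along morphisms from $Y$ to smooth quasi-projective varieties. It contains every $\h_B$, so $W$ acts faithfully on it.
\vspace{0.2cm}

{\bf Theorem (1.1)}. {\em For every affine symplectic variety $Y$ and every $\Q$-factorial terminalization $\pi:X\to Y$ there is a commutative diagram of algebraic varieties
$$
\begin{CD}
\cX @>>> \cY\\
@VVV @VVV\\
\h @>{f}>> \h/W
\end{CD}
$$
with flat vertical maps, such that $\cY$ is affine and $\Pi:\cX\to\cY\times_{\h/W}\h$ is a projective birational morphism equal to $\pi$ over $o$. It has the following properties.

{\rm (i)} A Euclidean neighbourhood of $Y$ in $\cY$ and its inverse image in $\cX$ carry compatible holomorphic Poisson brackets, which make them universal Poisson deformations of $Y$ at $f(o)$ and of $X$ at $o$. In particular the Kuranishi spaces exist, and $\mathrm{PDef}(X)\to\mathrm{PDef}(Y)$ is a Galois covering with group $W$.

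{\rm (ii)} If $o\in\fa$, the restrictions over $\fa$ and $\fa/W$ are algebraic Poisson deformations. If $H^2(Y,\C)=0$, or if $Y_{reg}$ has no non-zero logarithmic 2-form, then $\fa=\h$, and so both universal families are algebraic Poisson deformations.

{\rm (iii)} If $X$ is smooth, the general fibre of $\cY$ is smooth. If moreover $o\in\fa$, then $Y$ has an algebraic Poisson smoothing.}
\vspace{0.2cm}

{\em Proof}. There are seven steps.

{\bf 1} ({\em Plan of the proof}): In {\bf 2} we construct the formal diagram, and in {\bf 3} we show that it is algebraic after completion at each point of $Y$. In {\bf 4} and {\bf 5} we deduce that the underlying flat families are algebraic. The tool is Popescu's form of Artin approximation ([Po]; [St], Tag 0AH5):

(A) {\em Let $J$ be an ideal of an excellent ring $\Lambda$, and consider a finite system of polynomial equations over $\Lambda$. A solution in the $J$-adic completion is congruent, modulo any given power of $J$, to a solution in an \'etale $\Lambda$-algebra $\Lambda'$ with $\Lambda'/J\Lambda'=\Lambda/J$.}

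This cannot be applied to the bracket, since the Jacobi identity is a differential equation. In {\bf 6} we write the formal symplectic form as the curvature of a connection plus forms pulled back from smooth spaces. We then approximate the connection, which keeps the form closed. The assertions (i)--(iii) are checked in {\bf 7}.
\vspace{0.15cm}

{\bf 2} ({\em The formal diagram}): The first lemma goes back to Kaledin and Verbitsky [K-V].
\vspace{0.15cm}

{\bf Lemma (1.2)}. {\em Let $M$ be a complex symplectic manifold such that $H^1(M,\cO_M)=0$. Two formal symplectic deformations of $M$ with the same base and the same period are isomorphic.}
\vspace{0.15cm}

{\em Proof}. Take a small extension $A\to A/J$ and an isomorphism over $A/J$. By Darboux's theorem it lifts locally. The obstruction to a global lift lies in $H^1(M,d\cO_M)\otimes J$. Its image in $H^2(M,\C)\otimes J$ is, up to sign, the difference of the periods. The map $H^1(M,d\cO_M)\to H^2(M,\C)$ is injective by the hypothesis. Q.E.D.
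\vspace{0.15cm}

We use the following results of Namikawa, none of which needs a $\C^*$-action on $Y$.

(N1) The period on $V$ identifies $\PD_X$ with the completion $\hat\h$ of $\h$ at $o$. The functor $\PD_Y$ has a hull which is smooth of dimension $d$ ([Na 1], Corollary 15; [Na 2], \S 2 and Theorem (5.1)).

(N2) For $b\in B$, the germ $(Y,b)$ has the universal Poisson deformation $\cS_B\times(\C^{2n-2},0)\to\ft_B/\tilde W_B$, where $\cS_B$ is the subregular Slodowy slice. Poisson deformations of its minimal resolution are classified by their periods in $\ft_B$, and blowing down is the quotient map ([Na 2], Proposition (3.1); [Na 3], \S 1).

(N3) A first order Poisson deformation of $Y$ which is trivial on a germ $(Y,b)$, $b\in B$, for every $B$, is determined by its period on $Y_{reg}$ ([Na 2], (1.5) and (1.11)).

The next lemma is the formal content of the proof of [Na 3], Theorem (1.1), in a different arrangement. Let $\hat T$ be the completion of $T$ at $f(o)$.
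\vspace{0.15cm}

{\bf Lemma (1.3)}. {\em $\PD_Y$ is prorepresented by $\hat T$ in such a way that $\pi_*=f$.}
\vspace{0.15cm}

{\em Proof}. Put $Q:=H^2(Y_{reg},\C)\times\prod\ft_B/\tilde W_B$. The natural map $T\to Q$ is a closed embedding. To see this when $\tau\neq 1$, choose basic invariants of $\tilde W_B$ which are eigenvectors of $\tau$. Those with eigenvalue $\neq 1$ vanish on $\h_B$, so the others have no common zero on $\h_B-\{0\}$. Their degrees are $2,4,\dots,2m$ in types $A_{2m-1}$, $A_{2m}$ and $D_{m+1}$ with $\tau^2=1$; they are $2,6,8,12$ in type $E_6$, and $2,6$ when $\tau$ has order 3. These are the degrees of $W_B$. Hence the restrictions generate $\C[\h_B]^{W_B}$.

The period on $Y_{reg}$ and the classifying maps of (N2) define a morphism of functors $P:\PD_Y\to Q$. By (N1) and (N2), $P\circ\pi_*=f$. Let $H\to\PD_Y$ be the hull. By (N3), $H\to Q$ is injective on tangent spaces, so $H$ is a closed formal subscheme of the completion of $Q$. Since $\pi_*$ lifts to $H$, this subscheme contains $\hat T$. Both are smooth of dimension $d$, so they coincide. The surjection $H\to\PD_Y$ is therefore also injective. Q.E.D.
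\vspace{0.15cm}

Note that $P$ is defined for holomorphic deformations too, and that it is still compatible with blowing down. Let $\fX\to\hat\h$ and $\fY\to\hat T$ be the universal formal deformations. We have a Poisson morphism $\fX\to f^*\fY$.
\vspace{0.15cm}

{\bf 3} ({\em Local models}): We use the theorem of Xu and Zhuang in the following form. For each $y\in Y$ there is a conical symplectic variety $C$ and an isomorphism of analytic germs $(Y,y)\cong(C,0)$ which respects the symplectic forms ([X-Z], Theorem 1.2, with the Darboux theorem in the appendix of that paper).
\vspace{0.15cm}

{\bf Lemma (1.4)}. {\em For each $y\in Y$ there is a flat affine morphism of finite type $\cC_y\to T$, with fibre $C$ over $f(o)$, such that $\hat\cO_{\fY,y}\cong\hat\cO_{\cC_y,0}$ over $\hat T$.}
\vspace{0.15cm}

{\em Proof}. Let $\cX_C\to\cC$, over $f_C:\h_C\to T_C$, be the diagram (1) for a $\Q$-factorial terminalization of $C$ ([Na 2], Theorem (5.5)). Here we identify the first base with $\h_C=H^2(\tilde U_C,\C)$ by the period. This identification is linear, because it is a $\C^*$-equivariant formal isomorphism and $\h_C$ has only one weight.

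Put $\hat C:=\mathrm{Spec}\,\hat\cO_{C,0}$. We first show that $\PD_C\to\PD_{\hat C}$ is an isomorphism. Fix homogeneous generators and equations for $C$. A first order Poisson deformation is given by perturbations of the equations and of the brackets of the generators. These satisfy homogeneous linear conditions, and are taken modulo the image of a homogeneous linear map. So the two tangent spaces are the direct sum and the direct product of the same weight spaces. The first is finite dimensional, so they are equal.

Every Poisson derivation of $\cO(C)$ is Hamiltonian ([Lo], Proposition 2.14). Weight by weight, the same holds for $\hat C$. By induction on the length of the base, it holds for relative Poisson derivations of any Artinian deformation of $\hat C$. Automorphisms of such a deformation are thus exponentials of Hamiltonian derivations, and they lift along surjections of the base. Hence $\PD_{\hat C}$ is prorepresentable. As $\PD_C$ is smooth with the same tangent space, the two functors are isomorphic.

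Consequently $\hat\cO_{\fY,y}$ is induced from $\cC$ by a unique formal map $c:\hat T\to T_C$. It remains to show that $c$ is polynomial; then we can take $\cC_y:=c^*\cC$.

Let $N$ be the intersection of $C$ with a small ball in homogeneous coordinates. We regard it also as a neighbourhood of $y$ in $Y$. Let $M$ be the minimal resolution of $N\cap U$. It is open in both $\tilde U$ and $\tilde U_C$. The action of $\mathbf R_{>0}$ shows that $H^2(M,\C)=\h_C$, so restriction defines a linear map $r:\h\to\h_C$. Since $N$ is Stein with rational singularities and $N-U$ has codimension $\geq 4$, we have $H^1(M,\cO_M)=0$.

Now $\fX$ and $r^*\cX_C$ both have period $r$ on $M$. By Lemma (1.2) they are isomorphic along $M$. Pushing forward the structure sheaves to $N$ and completing at $y$, we get
$$c\circ f=f_C\circ r .$$
The right side is polynomial and the left side is $W$-invariant. So $c$ is a polynomial map on $T=\h/W$. Q.E.D.
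\vspace{0.15cm}

{\bf 4} ({\em Construction of $\cY$}): Let $s=(s_1,\dots,s_d)$ be coordinates on $T$ centred at $f(o)$. Write
$$R:=\Gamma(\fY,\cO_{\fY})=\C[x][[s]]/(F),$$
with finitely many variables $x$ and a row vector $F$. By flatness there is a matrix $K$ with $FK=0$ whose columns generate, modulo $(s)$, all relations among the equations of $Y$.

The ring $R$ is excellent [Va]. Apply (A) to $R$, the maximal ideal of $y$, and the isomorphism of Lemma (1.4). We get an \'etale $R$-algebra $R_y$ and a $T$-morphism $\mathrm{Spec}\,R_y\to\cC_y$ which agrees with that isomorphism to first order at $y$. The induced map $\hat\cO_{C,0}\to\hat\cO_{Y,y}$ is a surjection between isomorphic Noetherian rings, hence an isomorphism. So, after localizing $R_y$, the special fibre of $\mathrm{Spec}\,R_y$ is \'etale over $C$. Finitely many of these special fibres form an affine \'etale cover $\{Y_i\}$ of $Y$. Denote the corresponding morphisms by $\phi_i:\mathrm{Spec}\,R_i\to\cC_i$.

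Present $R_i$ as $R[z]/(G_i)$, with as many equations as variables and with invertible Jacobian. Lift $G_i$ and the components of $\phi_i$ to $\C[x][[s]][z]$. Consider the identity $FK=0$, together with identities which express the equations of $\cC_i$, evaluated at $\phi_i$, as combinations of $F$ and $G_i$. Comparing coefficients in $z$, we see that they form a finite polynomial system over $\C[x,s]$, solved in $\C[x][[s]]$. Apply (A) with $J=(s)$.

We obtain an affine scheme $\cY$ of finite type over $T$ with central fibre $Y$. It is flat along $Y$, because the relations lift. We also obtain schemes over $\cY$ with central fibres $Y_i$, \'etale along $Y_i$, with $T$-morphisms to $\cC_i$ that agree with $\phi_i$ on $Y_i$. Let $\fY'$ be the completion of $\cY$ along $Y$. Both $\fY$ and $\fY'$ induce on $Y_i$ a formal deformation which is \'etale over the completion of $\cC_i$ and lifts $\phi_i|_{Y_i}$. \'Etale liftings are unique, so these two deformations of $Y_i$ are isomorphic.

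We next adjust these isomorphisms so that they glue. For $j\geq 1$ and $Y'$ affine and \'etale over $Y$, let $\mathcal G^j(Y')$ be the group of automorphisms of the deformation $\fY|_{Y'}$ which are the identity modulo $(s)^j$. Let $D^j$ be the finite $R$-module of $\C[[s]]$-derivations $R\to(s)^jR$. By the logarithm and flat base change,
$$\mathcal G^j(Y')/\mathcal G^{j+1}(Y')=(D^j/D^{j+1})\otimes_{\cO(Y)}\cO(Y').$$
This is a coherent sheaf on the affine variety $Y$, so its first \v Cech cohomology for $\{Y_i\}$ vanishes. Thus, if the local isomorphisms differ on overlaps by elements of $\mathcal G^j$, we can change them by elements of $\mathcal G^j$ so that they differ by elements of $\mathcal G^{j+1}$. The process converges, and $\fY'\cong\fY$ as flat deformations. We identify them.

From now on, {\em shrinking} means replacing $\cY$ by an affine \'etale neighbourhood of $Y$ with the same central fibre. Put $\cZ:=\cY\times_T\h$. After shrinking, $\cY\to T$ is flat with normal Gorenstein fibres, and $\cY$ and $\cZ$ are varieties with rational Gorenstein singularities [El 2]. Let $\cY^\circ$ and $\cZ^\circ$ be the loci where they are smooth over their bases. Let $\m$ be the maximal ideal of $o\in\h$.
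\vspace{0.15cm}

{\bf 5} ({\em Construction of $\cX$}): Choose $\pi$-ample line bundles $L_1,\dots,L_k$ whose classes form a basis of the span of all divisor classes in $\h$. Since $H^2(X,\cO_X)=0$, every line bundle on $X$ lifts to $\fX$. By Grothendieck's existence theorem, $\fX$ and the lifts of the $L_i$ come from a projective scheme over the $\m$-adic completion of $\cO(\cZ)$. That ring is finite and free over $R$, with a basis in $\C[\h]$. So we may apply (A), over $\cO(\cY)$, to the equations of this scheme, their relations, and the line bundles.

After shrinking, we get a normal Gorenstein variety $\cX$, flat over $\h$, a projective morphism $\Pi:\cX\to\cZ$ extending $\pi$, and $\Pi$-ample line bundles $\mathcal L_i$ extending $L_i$. The map $\Pi$ is an isomorphism near $Y_{reg}$, so it is birational. As $\cZ$ has canonical singularities, there is a map $\Pi^*K_{\cZ}\to K_{\cX}$ of line bundles. On $X$ it restricts to the isomorphism $\pi^*K_Y\to K_X$. So, after shrinking, $\Pi$ is crepant, and therefore it is an isomorphism over $\cZ^\circ$.

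We claim that, after shrinking, $\cX-\Pi^{-1}(\cZ^\circ)$ has codimension $\geq 2$. Otherwise it contains a prime divisor $\mathcal D$ which meets $X$. Then $\dim(\mathcal D\cap X)\geq 2n-1$, so $\mathcal D$ contains a point of $\tilde U$, lying over some $b\in B$. By (N2), $\cZ$ is formally isomorphic at $b$ to the pull-back of $\cS_B\times\C^{2n-2}$ by $\h\to\ft_B\to\ft_B/\tilde W_B$. The fibres of $\cS_B$ have isolated singularities, and they are smooth off the root hyperplanes [Slo]. An ample class lies on no root hyperplane. Hence $\cZ-\cZ^\circ$ has codimension $\geq 3$ at $b$. But the fibres of $\Pi$ near $b$ have dimension $\leq 1$, so $\mathcal D$ cannot be a divisor. This proves the claim.

It follows that $\cX$ and $\cZ$ have the same global relative biderivations, namely those of $\cZ^\circ$. The bracket of $f^*\fY$ lies in the completion of this module, so it induces a biderivation on the completion of $\cX$ along $X$. The Jacobi identity holds along $Y_{reg}$, hence everywhere. We thus get a formal Poisson deformation of $X$ which blows down to $f^*\fY$. Its period $u:\hat\h\to\hat\h$ satisfies $f\circ u=f$, so $u\in W$. The group $W$ acts on $\cZ$, trivially on $Y$. Replacing $\Pi$ by $u\circ\Pi$, we may assume that $u=1$. Then the completion of $\cX$ is $\fX$.
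\vspace{0.15cm}

{\bf 6} ({\em Construction of the symplectic form}): We begin with a variant of [Ko-Mo], (12.1).
\vspace{0.15cm}

{\bf Lemma (1.5)}. {\em $\h$ is spanned by divisor classes and the image of $H^2(Y,\C)$.}
\vspace{0.15cm}

{\em Proof}. Let $X'\to X$ be a projective resolution which is an isomorphism over $V$, and let $\rho:X'\to Y$ be the composite. Since $X-V$ has codimension $\geq 3$, we have $H^2(V)=IH^2(X)$. So $H^2(X')\to H^2(V)$ is onto by the decomposition theorem.

As $Y$ has rational singularities, the exponential sequence gives $R^1\rho_*\mathbf Z=0$ and $R^2\rho_*\mathbf Z=R^1\rho_*\cO^*_{X'}$. Hence $H^2(X',\Q)/H^2(Y,\Q)$ embeds in the product of the groups $H^2(\rho^{-1}(y),\Q)$. Each of these is spanned by Chern classes of line bundles on the projective fibre, so is of type $(1,1)$. Now apply (H). Q.E.D.
\vspace{0.15cm}

Let $\cV\subset\cX$ be the smooth locus of $\cX\to\h$. Let $\mathfrak V$ be its completion along $V$, and $\hat\omega$ the relative symplectic form of $\mathfrak V$. Cover $\cV$ by finitely many affine open sets $\cV_\lambda$ on which the $\mathcal L_i$ are trivial, with transition functions $g^i_{\lambda\mu}$. For $i\leq k$ let $e_i\in\h$ be the class of the cocycle $(d\log g^i_{\lambda\mu})$. It is a non-zero multiple of $c_1(L_i)$.

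Extend $e_1,\dots,e_k$ to a basis $e_1,\dots,e_l$ of $\fa$ by classes pulled back from smooth varieties. By Lemma (1.5), extend further to a basis $e_1,\dots,e_d$ of $\h$ by classes from $H^2(Y,\C)$. Let $t_1,\dots,t_d$ be the dual coordinates on $\h$. The period of $\hat\omega$ is $\sum t_ie_i$. Since $W$ acts trivially on $\h$ modulo divisor classes, $t_i$ is $W$-invariant for $i>k$.

We represent the classes $e_i$ with $i>k$ by closed forms. First let $k<i\leq l$, so that $e_i$ comes from a morphism $Y\to M$ with $M$ smooth. By Jouanolou's device we may take $M$ affine, and then the class is represented by a closed algebraic 2-form on $M$. By smoothness and (A), the morphism extends to $\cY$ after shrinking. Let $\eta_i=\hat\eta_i$ be the pull-back of the form, and put $\gamma_i:=0$.

Next let $i>l$. Embed $Y$ in $\mathbf A^N$ with ideal $I$, and extend the embedding to a morphism $\cY\to\mathbf A^N$. The global sections of the $I$-adically completed de Rham complex of $\mathbf A^N$, algebraic or holomorphic, compute $H^*(Y,\C)$ ([Ha], Chapter IV, Theorem 1.1). So $e_i$ is represented by a closed formal algebraic 2-form $\hat\eta_i$. It is also represented by a closed holomorphic 2-form $\eta_i$ on a Stein neighbourhood of $Y$ in $\C^N$. Then $\eta_i-\hat\eta_i=d\gamma_i$ for a formal holomorphic 1-form $\gamma_i$. By Cartan's Theorem B, $\gamma_i$ is congruent modulo $I^2$ to a holomorphic 1-form on $\C^N$. Changing $\eta_i$ by the differential of the latter, we may assume $\gamma_i\equiv 0$ modulo $I^2$.

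We pull all these forms back to relative forms on our families, keeping their names. Then $\hat\eta_i$ has constant period $e_i$, and $\gamma_i\equiv 0$ modulo $\m^2$. Put
$$\beta:=\hat\omega-\sum_{i>k}t_i\hat\eta_i,\qquad \theta_{\lambda\mu}:=\sum_{i\leq k}t_i\,d\log g^i_{\lambda\mu},$$
where $d$ now denotes the relative differential.

On each infinitesimal neighbourhood of $V$, the form $\beta$ and the cocycle $\theta$ have the same class in the algebraic \v Cech--de Rham complex, by Grothendieck's comparison theorem. These complexes form a surjective inverse system with finite dimensional cohomology. So $\beta$ and $\theta$ are cohomologous in the limit. Moreover $H^1(\mathfrak V,\cO)=0$, because $H^1(V,\cO_V)=0$. We can therefore remove the component in $C^1(\cO)$ from a cochain which bounds their difference. With the appropriate sign convention, we get relative 1-forms $\alpha_\lambda$ on the completions of the $\cV_\lambda$ such that
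\begin{equation}
\alpha_\mu-\alpha_\lambda=\theta_{\lambda\mu},\qquad d\alpha_\lambda=\beta .
\end{equation}
In other words, $\beta$ is the curvature of a connection on $\bigotimes\mathcal L_i^{t_i}$, as in Kaledin's twistor deformations [Ka 2].

The first equation in (3) is linear. Let $E$ be the vector bundle on $\cV$ whose local sections are the pairs $(h,(a_\lambda))$, consisting of a function and relative 1-forms, with $a_\mu-a_\lambda=h\theta_{\lambda\mu}$. Extend its dual to a coherent sheaf $\mathcal F$ on $\cX$. Since $\cX$ and $X$ are normal,
$$\Gamma(\cV,E)=\mathrm{Hom}(\mathcal F,\cO_{\cX}),\qquad \Gamma(\mathfrak V,\hat E)=\mathrm{Hom}(\hat{\mathcal F},\cO_{\fX}).$$
By the theorem on formal functions for $\Pi$, the second module is the $\m$-adic completion of the first. Hence $(1,(\alpha_\lambda))$ is congruent modulo $\m^2$ to an algebraic section. Its first component is a function on $\cZ$ equal to 1 on $Y$. Shrinking and dividing by this function, we obtain algebraic forms $\alpha'_\lambda$ on $\cV_\lambda$ with
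\begin{equation}
\alpha'_\mu-\alpha'_\lambda=\theta_{\lambda\mu},\qquad \alpha'_\lambda\equiv\alpha_\lambda \pmod{\m^2}.
\end{equation}
The $d\alpha'_\lambda$ glue to a closed relative 2-form. Restrict it to $\cZ^\circ$ and average over $W$. The result descends to a closed algebraic relative 2-form $\beta'$ on $\cY^\circ$. We define
$$\sigma_{alg}:=\beta'+\sum_{k<i\leq l}t_i\eta_i,\qquad \sigma:=\sigma_{alg}+\sum_{i>l}t_i\eta_i .$$
The form $\sigma_{alg}$ is algebraic on $\cY^\circ$. The form $\sigma$ is holomorphic on $\mathcal N\cap\cY^\circ$, for a Euclidean neighbourhood $\mathcal N$ of $Y$. Both are closed. Along $Y_{reg}$ the form $\hat\omega$ comes from $\fY$, so it is $W$-invariant. Therefore
\begin{equation}
\sigma-\hat\omega=d\gamma,\qquad \gamma\equiv 0\pmod{\m^2},
\end{equation}
where $\gamma$ is the $W$-average of $\alpha'-\alpha+\sum_{i>k}t_i\gamma_i$.
\vspace{0.15cm}

{\bf 7} ({\em Conclusion}): (i) The form $\sigma^n$ extends to a section of the line bundle $K_{\cY/T}$ on $\mathcal N$, whose restriction to $Y$ is the generator $\omega^n$. So $\sigma$ is non-degenerate if $\mathcal N$ is small enough. By normality and the claim in {\bf 5}, its Poisson bracket extends to $\mathcal N$ and to the inverse image of $\mathcal N$ in $\cX$.

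We compare it with the bracket of $\fY$ by Moser's method. The invariant form $\gamma$ lives on the analytification of $\fY|_{Y_{reg}}$. Define relative vector fields $v_a$, $0\leq a\leq 1$, by $i_{v_a}(\hat\omega+a\,d\gamma)=-\gamma$. They vanish on the central fibre, so they integrate to a formal automorphism, which carries $\sigma$ to $\hat\omega$ by (5). It extends along $Y$ because $Y$ is normal. Thus the completion of $\mathcal N$ is Poisson isomorphic to the analytification of $\fY$.

The period $u$ of the new bracket on $\cX$ then satisfies $f\circ u=f$, so $u\in W$. By (5), $u$ is the identity modulo $\m^2$, so $u=1$. Lemma (1.2) for $V$ and the normality of $X$ show that the completion of $\cX$ is Poisson isomorphic to the analytification of $\fX$.

So every Artinian Poisson deformation of $Y$ or of $X$ is induced from our families. The inducing map is unique, since it equals $P$ or the period, and these are holomorphic invariants.

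(ii) Suppose $o\in\fa$. Then $\sigma_{alg}$ also restricts to $\omega$. As in (i), after shrinking it defines algebraic brackets on $\cY$ and $\cX$. Over $\fa$ the coordinates $t_i$ with $i>l$ vanish, so $\sigma=\sigma_{alg}$ there. If $H^2(Y,\C)=0$, then $\fa=\h$ by Lemma (1.5). If $F^2H^2(Y_{reg})=0$, then $\fa=\h$ by (H) and (2).

(iii) We may assume that $Y$ is singular, so that $k\geq 1$. After shrinking, $\cV=\cX$. Let $\ell$ be a curve contracted by $\Pi$ in the fibre over $t\in\h$. Restricting (4) to the normalization of $\ell$ gives
$$\sum_{i\leq k}t_i\deg(\mathcal L_i|_\ell)=0 ,$$
and the degrees are positive integers. So the constructible set of those $t$ over which $\Pi$ is not an isomorphism lies in a countable union of hyperplanes, none of which contains $\fa$. It is therefore nowhere dense in $\h$, and its intersection with $\fa$ is nowhere dense in $\fa$. Outside it the fibres of $\cZ$ are smooth. Together with (ii), this proves (iii). Q.E.D.
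\vspace{0.2cm}

{\bf Remark}. If $\dim Y=2$, the Jacobi identity is automatic. One can then approximate the bracket of $\fY$ modulo $(s)^2$ by an algebraic biderivation of $\cY$, and this gives a universal algebraic Poisson deformation.
\vspace{0.2cm}

\begin{center}
{\bf 2. Logarithmic forms and algebraic Poisson deformations}
\end{center}

Let $B\in\mathcal B$, and let $\eta$ be a holomorphic 2-form on $Y_{reg}$. Near a point of $B$ we can write $Y=(\C^2/G)\times D$, where $G\subset SL(2,\C)$ is finite and $D$ is a polydisc. Both $\eta$ and $\omega$ lift to holomorphic forms near $\{0\}\times D$ in $\C^2\times D$. At the point $(0,z)$, the plane $\C^2$ is the unique $G$-stable complement to the tangent space of $D$. We define the {\em normal ratio} $\nu_B(\eta)(z)$ to be the ratio of $\eta$ to $\omega$ on this plane. This is a holomorphic function on $B$, independent of the chart, and $\nu_B$ is $\cO_Y$-linear.

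A Poisson deformation of $Y$ over a smooth curve has a formal classifying map to $T=H^2(Y_{reg},\C)\times\prod\h_B/W_B$. We say that it {\em deforms} $B$ if the component in $\h_B/W_B$ is not zero. By the proof of Lemma (1.3), this means that the formal deformation of the germ $(Y,b)$ is non-trivial, for any choice of $b\in B$. A smoothing deforms every $B$.

The obstruction comes from two facts. In an algebraic family, certain logarithmic forms must extend as closed forms. On the other hand, the period of a closed form on a vanishing cycle cannot vary along $B$.
\vspace{0.2cm}

{\bf Lemma (2.1)}. {\em Let $\cM\to\Gamma$ be a smooth quasi-projective morphism to a smooth curve, with fibre $M$ over $0$. There is a mixed Hodge substructure $I\subset H^2(M,\Q)$ with the following properties.

{\rm (a)} For each closed relative 2-form on $\cM$, all Taylor coefficients of its period at $0$ lie in $I_\C$.

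{\rm (b)} After a finite base change and a restriction to a neighbourhood of $0$, each logarithmic form in $F^2I_\C$ extends to a closed relative 2-form on $\cM$.}
\vspace{0.2cm}

{\em Proof}. We use semistable reduction, whose toroidal construction leaves $\cM$ unchanged apart from the base change. So we may assume that there is an open embedding $j:\cM\to\bar\cM$ with $\bar\cM$ non-singular and projective over $\Gamma$. Moreover the central fibre $\bar\cM_0$ is reduced, and $\partial:=\bar\cM_0\cup(\bar\cM-\cM)$ is a simple normal crossing divisor, with relative normal crossings away from $0$.

Let $H$ be the group $H^2(\cM_t,\Q)$ of a nearby fibre, with its limit mixed Hodge structure. As the morphism is smooth, a compact cycle $c$ in $M$ moves to a cycle $c_t$ in $\cM_t$. Dually we get a map $r:H\to H^2(M,\Q)$. In terms of nearby cycles, $r$ is the restriction to the open subset $M$ of $\bar\cM_0$:
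$$H=\mathbf H^2(\bar\cM_0,\psi Rj_*\Q)\longrightarrow\mathbf H^2(M,\psi\Q)=H^2(M,\Q).$$
So it is a morphism of mixed Hodge structures; the first equality is the compatibility of nearby cycles of mixed Hodge modules with projective direct images ([Sa], Theorem 2.14). Put $I:=r(H)$.

If $c$ is annihilated by $I$, then $c_t$ is rationally homologous to zero, and every closed form has integral zero on it. This proves (a).

By [S-Z], \S 5, the direct image of $\Omega^2_{\bar\cM/\Gamma}(\log\partial)$ is locally free, commutes with base change, and has fibre $F^2H_\C$ at $0$. Its local sections are closed, because they are logarithmic forms on the general fibre. They restrict to logarithmic forms on $M$. Integrating over $c_t$ and letting $t$ tend to $0$, we see that this restriction is $r$. By strictness, $F^2I_\C=r(F^2H_\C)$. Since a logarithmic form is determined by its class, (b) follows. Q.E.D.
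\vspace{0.2cm}

{\bf Lemma (2.2)}. {\em Let $\cY'\to\Delta$ be a holomorphic Poisson deformation of the germ $(Y,b)$, $b\in B$, over a disc. Suppose that $\eta$ extends to a closed relative 2-form $\tilde\eta$ on the smooth locus of $\cY'\to\Delta$, and that $d\nu_B(\eta)\neq 0$ at $b$. Then the deformation is formally trivial.}
\vspace{0.2cm}

{\em Proof}. Weinstein's splitting argument applies to $\cY'$. Indeed, choose a function $p$ whose Hamiltonian vector field is non-zero at $b$. Its flow gives a function $q$ with $\{p,q\}=1$, and the commuting flows of $p$ and $q$ split off a symplectic bidisc. Doing this $n-1$ times, we get a Poisson isomorphism $\cY'\cong\cS\times D$ over $\Delta$. Here $(\cS,\omega_\cS)$ is a Poisson deformation of $S_B$, and $b=(0,0)$. Let $\cS^\circ$ be the smooth locus of $\cS\to\Delta$.

The restriction of $\tilde\eta$ to $\cS^\circ\times\{z\}$ is $h(\cdot,z)\,\omega_\cS$. By normality $h$ is holomorphic on $\cS\times D$, and $h(0,z)=\nu_B(\eta)(z)$. Choose a constant vector field $\xi$ on $D$ with $(\xi h)(0,0)\neq 0$. Then, near the singular point,
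$$\Omega:=(\xi h)(\cdot,0)\,\omega_\cS$$
is another relative symplectic form. Since $\tilde\eta$ is closed, Cartan's formula shows that $\Omega$ is the differential of the restriction of $i_\xi\tilde\eta$ to $\cS^\circ\times\{0\}$.

By (N2) a finite base change does not affect the conclusion. So we may assume that $\cS$ has a simultaneous minimal resolution $\tilde\cS$ (cf.\ [Slo]). Both $\Omega$ and $\omega_\cS$ extend to relative symplectic forms on $\tilde\cS$. A holomorphic 1-form on the regular part of a quotient singularity extends to any resolution. Hence $\Omega$ is exact on every fibre of $\tilde\cS$, and its period is zero.

By Lemma (1.2), $\tilde\cS$ is a formally trivial deformation. In particular the exceptional curves of its central fibre lift to all orders. A relative 2-form vanishes on a relative curve, so the period of $\omega_\cS$ is zero too. Now apply (N2). Q.E.D.
\vspace{0.2cm}

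{\bf Proposition (2.3)}. {\em Consider an algebraic Poisson deformation of $Y$ over a smooth curve, and assume that it deforms $B$. Then there is a mixed Hodge substructure $I\subset H^2(Y_{reg},\Q)$ such that $I_\C$ contains all Taylor coefficients of the period, in particular $[\omega]$, and $\nu_B(\eta)$ is constant for every logarithmic form $\eta\in F^2I_\C$.}
\vspace{0.2cm}

{\em Proof}. Replace the total space by a Zariski neighbourhood of $Y$ on which the fibres are normal and Gorenstein, and the $n$-th power of the Poisson bivector generates the relative anticanonical bundle. The smooth locus of the family then carries a relative symplectic form. Apply Lemma (2.1) to this locus. If $\nu_B(\eta)$ were not constant, Lemma (2.2), at a point where $d\nu_B(\eta)\neq 0$, would show that $B$ is not deformed. Q.E.D.
\vspace{0.2cm}

{\bf Theorem (2.4)}. {\em {\rm (i)} If $Y$ has a universal algebraic Poisson deformation, then $\nu_B(\eta)$ is constant for every $B\in\mathcal B$ and every logarithmic 2-form $\eta$ on $Y_{reg}$.

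{\rm (ii)} Let $\dim Y\geq 4$ and $B\in\mathcal B$. Then no sufficiently small affine open subset of $Y$ which meets $B$ has a universal algebraic Poisson deformation.}
\vspace{0.2cm}

{\em Proof}. (i) The base of such a family has completion $\hat T$, so it is smooth at the base point. Take a smooth curve in it whose tangent vector has component $[\eta]$ in $H^2(Y_{reg},\C)$ and a non-zero component along $\h_B/W_B$. Over this curve $B$ is deformed, and $[\eta]$ is a Taylor coefficient of the period. Proposition (2.3) applies.

(ii) We construct a logarithmic form with non-constant normal ratio. By Artin approximation, $Y$ is \'etale locally isomorphic to $(\C^2/G)\times\C^{2n-2}$ at a point of $B$. So there is a smooth variety $M_0$, \'etale over $\C^2\times\C^{2n-2}$, with a quasi-finite map to $Y$ which is analytically the quotient by $G$ along $\{u=v=0\}$. Here $u,v$ are the coordinates of $\C^2$. Let $B_1$ be a component of this locus which dominates $B$.

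Let $q:M\to Y$ be the normalization of $Y$ in $\C(M_0)$; it contains $M_0$ as an open subset. Let $\Lambda$ be the semilocal ring of $M$ over the generic point of $B$. Choose $w\in\Lambda$ which is a unit at the generic point of $B_1$, and such that $wu$ and $wv$ lie in $\Lambda$ and vanish to high order at its other maximal ideals. For $\varphi\in\Lambda$ put
$$\eta_\varphi:=\mathrm{Tr}_q\bigl(d\log(1+\varphi wu)\wedge d\log(1+wv)\bigr).$$
Both arguments are units of $\Lambda$. So $\eta_\varphi$ is regular on $Y'_{reg}$ for every small affine open set $Y'$ meeting $B$. Its pull-back to a Galois closure of $q$ is a sum of forms $d\log f_1\wedge d\log f_2$. Hence it is logarithmic.

At a general point of $B$, the trace is a sum over the local branches of $M$. On a branch which does not meet $B_1$, the form lies in the ideal of $B$ times $\Omega^2_M$, so it contributes nothing to $\nu_B$. At the points of $B_1$ the form equals $\varphi w^2\,du\wedge dv$. On the normal planes there, $du\wedge dv=\kappa\,q^*\omega$ with $\kappa\in\C(B_1)^*$. Therefore
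$$\nu_B(\eta_\varphi)=|G|\cdot\mathrm{Tr}_{\C(B_1)/\C(B)}(\varphi w^2\kappa).$$
As $\varphi$ varies, this takes every value in $\C(B)$. Since $\dim B>0$, it can be made non-constant, and (i) applies to $Y'$. Q.E.D.
\vspace{0.2cm}

For symmetric products, the sufficient conditions of \S 1 meet these necessary ones.
\vspace{0.2cm}

{\bf Theorem (2.5)}. {\em Let $(S,\omega_S)$ be a smooth affine symplectic surface such that $\omega_S$ is not logarithmic. Let $Y=\mathrm{Sym}^n(S)$ with $n\geq 2$.

{\rm (i)} $Y$ has a universal algebraic Poisson deformation if and only if $S$ has no non-zero logarithmic 2-form.

{\rm (ii)} $Y$ has an algebraic Poisson smoothing if and only if $[\omega_S]\in H^2(S,\C)$ is a linear combination of divisor classes.}
\vspace{0.2cm}

{\em Proof}. We take $X=\mathrm{Hilb}^n(S)$. The set $\mathcal B$ has a single element $B$, the locus where exactly two points coincide. For a form or a class $\eta$ on $S$, let $\eta^{(n)}$ be the one induced by $\sum pr_i^*\eta$. Thus $\omega=\omega_S^{(n)}$. We have
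$$H^2(Y_{reg})=H^2(S^n)^{\mathfrak S_n}=H^2(S)\oplus\wedge^2H^1(S).$$
The map $\eta\mapsto\eta^{(n)}$ is a morphism of mixed Hodge structures, and it preserves divisor classes and logarithmic forms. If $x\in S$ is the double point of a cycle in $B$, the normal plane consists of the vectors $(v,-v)$ with $v\in T_xS$. So the value of $\nu_B(\eta^{(n)})$ at this cycle is $(\eta/\omega_S)(x)$. Since $\omega_S$ is not logarithmic, $\nu_B(\eta^{(n)})$ is non-constant for every logarithmic $\eta\neq 0$.

(i) Necessity now follows from Theorem (2.4), (i). Conversely, if $S$ has no such form, then $H^2(S)$ is spanned by divisor classes, by (H). Modulo $H^2(S)$, the space $H^2(Y_{reg})$ is spanned by products of classes of degree 1. These are pulled back by the sum map from $Y$ to the semi-abelian Albanese variety of $S$. Hence $\fa=\h$, and Theorem (1.1), (ii) applies.

(ii) Sufficiency is Theorem (1.1), (iii). Conversely, a smoothing can be pulled back to one over a smooth curve, and that one deforms $B$. Take $I$ as in Proposition (2.3), and let $I'$ be its inverse image in $H^2(S,\Q)$. Then $[\omega_S]\in I'_\C$, and $F^2I'_\C=0$ by the computation of $\nu_B$ above. By (H), $I'$ is spanned by divisor classes. Q.E.D.
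\vspace{0.2cm}

{\bf Example (2.6)}. (a) Let $S=(\C^*)^2$ and $\omega_S=dx\wedge dy$. Then $Y=\mathrm{Sym}^n(S)$ is an affine open subset of the cone $\C^{2n}/\mathfrak S_n$. It has an algebraic Poisson smoothing. But it has no universal algebraic Poisson deformation, because of the form $d\log x\wedge d\log y$.

(b) Let $S=\{(x,y)\in\C^2;\ x(1+x)y\neq 0\}$ and
$$\omega_S=(1+x)\,\frac{dx}{x}\wedge\frac{dy}{y}.$$
This form has a double pole along $x=\infty$. Its integral over the torus $|x|=1/2$, $|y|=1$ is not zero, while $\mathrm{Pic}(S)=0$. So, for every $n\geq 2$, the variety $\mathrm{Sym}^n(S)$ has a projective crepant resolution but no algebraic Poisson smoothing. By Theorem (1.1) it does have an algebraic flat smoothing, with a holomorphic bracket near the central fibre.

(c) The hypothesis on $\omega_S$ in Theorem (2.5) cannot be dropped. For $S=(\C^*)^2$ and $\omega_S=d\log x\wedge d\log y$, the Calogero-Moser spaces of [Ob] give an algebraic Poisson smoothing of $\mathrm{Sym}^n(S)$, although $[\omega_S]$ is not a combination of divisor classes.
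\vspace{0.2cm}

\begin{center}
{\bf References}
\end{center}

[BCHM] Birkar, C., Cascini, P., Hacon, C., McKernan, J.: Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. {\bf 23} (2010)

[De] Deligne, P.: Th\'eorie de Hodge II, III, Publ. Math. IHES {\bf 40} (1971), {\bf 44} (1974)

[El 1] Elkik, R.: Solutions d'\'equations \`a coefficients dans un anneau hens\'elien, Ann. Sci. \'Ec. Norm. Sup. {\bf 6} (1973)

[El 2] Elkik, R.: Singularit\'es rationnelles et d\'eformations, Invent. Math. {\bf 47} (1978)

[Ha] Hartshorne, R.: On the De Rham cohomology of algebraic varieties, Publ. Math. IHES {\bf 45} (1975)

[Ka 1] Kaledin, D.: Symplectic singularities from the Poisson point of view, J. Reine Angew. Math. {\bf 600} (2006)

[Ka 2] Kaledin, D.: Derived equivalences by quantization, Geom. Funct. Anal. {\bf 17} (2008)

[K-V] Kaledin, D., Verbitsky, M.: Period map for non-compact holomorphically symplectic manifolds, Geom. Funct. Anal. {\bf 12} (2002)

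[Ko-Mo] Koll\'ar, J., Mori, S.: Classification of three-dimensional flips, J. Amer. Math. Soc. {\bf 5} (1992)

[L-M-P] Lehn, C., Mongardi, G., Pacienza, G.: The Morrison--Kawamata cone conjecture for singular symplectic varieties, arXiv:2207.14754

[Lo] Losev, I.: Deformations of symplectic singularities and orbit method for semisimple Lie algebras, Selecta Math. {\bf 28} (2022)

[Ma] Markman, E.: Modular Galois covers associated to symplectic resolutions of singularities, J. Reine Angew. Math. {\bf 644} (2010)

[Na 1] Namikawa, Y.: Flops and Poisson deformations of symplectic varieties, Publ. RIMS {\bf 44} (2008); corrections and addendum, arXiv:2601.01131

[Na 2] Namikawa, Y.: Poisson deformations of affine symplectic varieties, Duke Math. J. {\bf 156} (2011), math.AG/0609741

[Na 3] Namikawa, Y.: Poisson deformations of affine symplectic varieties II, Kyoto J. Math. {\bf 50} (2010), arXiv:0902.2832

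[N-O] Namikawa, Y., Odaka, Y.: Canonical torus action on symplectic singularities, arXiv:2503.15791

[Ob] Oblomkov, A.: Double affine Hecke algebras and Calogero-Moser spaces, Represent. Theory {\bf 8} (2004)

[Po] Popescu, D.: General N\'eron desingularization and approximation, Nagoya Math. J. {\bf 104} (1986)

[Sa] Saito, M.: Mixed Hodge modules, Publ. RIMS {\bf 26} (1990)

[SM] San Miguel Malaney, A.: Partial resolutions of affine symplectic singularities, arXiv:2311.13593

[Slo] Slodowy, P.: Simple singularities and simple algebraic groups, Lecture Notes in Math. {\bf 815}, Springer (1980)

[St] The Stacks Project, stacks.math.columbia.edu

[S-Z] Steenbrink, J., Zucker, S.: Variation of mixed Hodge structure I, Invent. Math. {\bf 80} (1985)

[Va] Valabrega, P.: On the excellent property for power series rings over polynomial rings, J. Math. Kyoto Univ. {\bf 15} (1975)

[X-Z] Xu, C., Zhuang, Z.: Stable degeneration, non-degenerate forms, and Kaledin's conjecture, with an appendix by H. Guenancia, arXiv:2606.02401

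\end{document}
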